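\documentclass[letterpaper, onecolumn, 12pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}

\newcommand{\expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\vol}{\operatorname{vol}}

\title{Information Embedding meets Volume Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
An encoder spends limited power to embed a message in a white Gaussian host signal. From a noisy observation, a decoder must find the message and estimate the modified host. Grover, Wagner and Sahai proved a lower bound on the mean-square error of this estimate, which at rate zero applies to the vector Witsenhausen counterexample. We give a short proof of their full theorem that uses neither entropy nor mutual information. For each message, encoding and decoding act on the joint space of host and noise by shears, which preserve volume, and correctly decoded messages occupy disjoint sets. This yields one inequality, and the three assertions of the theorem follow by three substitutions.
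\end{abstract}

\section{Introduction}

The Gaussian information-embedding problem of Grover, Wagner and Sahai~\cite{GWS} belongs to two subjects. In information theory, it is a continuous-alphabet counterpart of the problem of Sumszyk and Steinberg~\cite{SS}, whose decoder wants both a message and the signal that carries it. In distributed control, its zero-rate case is the vector form of Witsenhausen's counterexample~\cite{Wit,GS}. The main theorem of~\cite{GWS} makes three assertions. Reliable communication needs a minimum power; it restricts the correlation between the host and the encoder's input; and, given that correlation, it forces a minimum distortion.

The proof in~\cite{GWS}, retained in the journal version~\cite{GWSj}, combines the data-processing inequality, two single-letterizations, two Gaussian maximum-entropy bounds, Fano's inequality and a triangle inequality. The minimum power is imported from Costa~\cite{Costa}. Related work at rate zero has pursued sharper results: Grover, Park and Sahai~\cite{GPS} add a large-deviations argument at finite blocklengths, Chia, Soundararajan and Weissman~\cite{CSW} apply mismatched estimation to a related interference-suppression model, and Choudhuri and Mitra~\cite{CM} study the asymptotically optimal distortion. We know of no proof of the theorem that departs from the route of~\cite{GWS}.

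Here we replace everything except the triangle inequality by one comparison of volumes in $\mathbb{R}^{2m}$, where $m$ is the blocklength. The idea is to treat the host and the noise as a single Gaussian vector. An encoder can fold or collapse the host space, for instance by quantizing. On the joint space, however, it only translates the noise coordinate by an amount depending on the host, and this preserves volume. The decoder's estimate acts in the same way with the coordinates exchanged. Thus we need no separate source bound and channel bound, and no inequality to join them. The tools are Fubini's theorem, Markov's inequality and the weak law of large numbers. No integral is evaluated, and the formula for the volume of a ball is not needed.

Several ingredients are borrowed. The triangle-inequality step is due to Grover and Sahai~\cite{GS}, and its refinement by a scaling parameter and a correlation is due to~\cite{GWS}. The conclusion of our Lemma~\ref{lem:pack} is known in substance from entropy arguments. One of its cases is the converse half of Costa's theorem. The other underlies the converse of Sutivong, Chiang, Cover and Kim~\cite{SCCK}, and reduces at rate zero to Goblick's bound~\cite{Goblick}. Our contribution is the common elementary proof.

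Volume arguments themselves go back to Shannon's packing of decoding regions into a ball~\cite{Shannon}. The closest in method are those of Kostina and Verd\'u, who give a volume converse for Gaussian source coding~\cite{KV1} and a source-channel converse in which decoding lists may be measured by volume~\cite{KV2}. The fact that a centered ball has the largest Gaussian probability among sets of its volume is an instance of the Neyman--Pearson lemma, or bathtub principle~\cite{LL}; we include its one-line proof. Shears built from arbitrary functions are also a familiar device, used for example as additive coupling layers in~\cite{NICE}.

\section{Problem Statement}
\label{sec:probstat}

Fix $\sigma>0$ and $P,R\geq 0$. At blocklength $m$ there are three independent random objects: the host $S\sim\mathcal{N}(0,\sigma^2\mathbb{I}_m)$, the noise $Z\sim\mathcal{N}(0,\mathbb{I}_m)$, and a message $M$ uniform on $\{1,\ldots,N\}$, where $N=\lceil 2^{mR}\rceil$. We write $|\cdot|$ for Euclidean length. For random vectors in $\mathbb{R}^m$, we set
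\[
\langle A,B\rangle=\tfrac1m\expect{A^{T}B},\qquad \|A\|=\sqrt{\langle A,A\rangle}.
\]

A code is a pair of measurable maps. The encoder computes from $(M,S)$ an input $U$ with $\|U\|^2\leq P$. (A power constraint for each message, as in~\cite{GWS}, implies this one.) The modified host is $X=S+U$. The decoder sees $Y=X+Z$ and computes estimates $\widehat{M}\in\{1,\ldots,N\}$ and $\widehat{X}\in\mathbb{R}^m$.

A sequence of codes, one for each $m$, is \textit{reliable} if $\epsilon_m=\Pr(\widehat{M}\neq M)\to 0$. Its distortion is $D=\limsup_{m}\|X-\widehat{X}\|^2$, and $MMSE(P,R)$ is the infimum of $D$ over reliable sequences.

For $|\rho|\leq\sigma\sqrt{P}$ and $\gamma\in\mathbb{R}$, abbreviate
\[
v(\rho)=\sqrt{1+\sigma^2+P+2\rho},\qquad
w_\gamma(\rho)=\sqrt{(1-\gamma)^2\sigma^2+\gamma^2P-2\gamma(1-\gamma)\rho}.
\]
The parameter $\rho$ is called $\sigma_{SU}$ in~\cite{GWS}.

\section{Main Results}

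\subsection{Lower bounds on $MMSE(P,R)$}

The following are Theorem 1 and Corollary 1 of~\cite{GWS}. As in~\cite{GWSj}, we allow $\gamma$ to have either sign, which includes the original statements for $\gamma>0$.

\begin{theorem}
\label{thm:main}
If $P<2^{2R}-1$, no sequence of codes is reliable. If $P\geq 2^{2R}-1$, then
\begin{equation}
\label{eq:main}
MMSE(P,R)\geq\inf_{\rho}\,\sup_{\gamma\neq 0}\frac{1}{\gamma^2}
\left(\left(\frac{\sigma 2^{R}}{v(\rho)}-w_\gamma(\rho)\right)^{+}\right)^2,
\end{equation}
where the infimum is over
\begin{equation}
\label{eq:range}
\max\left\{-\sigma\sqrt{P},\ \frac{2^{2R}-1-P-\sigma^2}{2}\right\}\leq\rho\leq\sigma\sqrt{P}.
\end{equation}
\end{theorem}

\begin{corollary}
\label{coro:wit}
At $R=0$, the range~\eqref{eq:range} is $|\rho|\leq\sigma\sqrt P$, and the right side of~\eqref{eq:main} is a lower bound on $\|X-\widehat{X}\|^2$ for every code of every blocklength.
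\end{corollary}

Both come from one lemma.

\begin{lemma}
\label{lem:pack}
Let $(A,B)$ be either $(S,\,U+Z)$ or $(S-f(Y),\,Y)$, where $f$ is measurable, may depend on $m$, and satisfies $\|f(Y)\|<\infty$. For any reliable sequence,
\begin{equation}
\label{eq:product}
\liminf_{m\to\infty}\|A\|\,\|B\|\geq\sigma 2^{R}.
\end{equation}
If $R=0$, then $\|A\|\,\|B\|\geq\sigma$ for every $m$.
\end{lemma}

\begin{IEEEproof}
For a fixed message, $(A,B)$ is obtained from $(S,Z)$ by at most two shears. First add to the second component a function of the first, namely $U$ or $X$. Then, in the second case, subtract from the first component the function $f$ of the second. A shear is a measurable bijection of $\mathbb{R}^{2m}$ whose inverse is a shear. It translates each slice, so it preserves volume by Fubini's theorem. In particular, $(A,B)$ has a density, and $\|A\|,\|B\|>0$.

Normalize by setting
\[
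G=\left(\frac{S}{\sigma},\,Z\right),\qquad
W=\left(\frac{A}{\|A\|},\,\frac{B}{\|B\|}\right),\qquad
\kappa=\frac{\sigma N^{1/m}}{\|A\|\,\|B\|}.
\]
Then $G$ is standard Gaussian in $\mathbb{R}^{2m}$ and independent of $M$, and $\expect{|G|^2}=\expect{|W|^2}=2m$. Also $W=F_M(G)$, where each bijection $F_j$ multiplies volumes by $\sigma^m/(\|A\|\,\|B\|)^m=\kappa^m/N$.

For $t>0$, let $K_t=\{g\in\mathbb{R}^{2m}:|g|^2\leq t\}$. Let $E_j$ be the set of values of $G$ for which, when $j$ is sent, $\widehat{M}=j$ and $W\in K_{\kappa t}$. Since $Y$ is $A+B$ in the first case and $B$ in the second, $W$ alone determines $\widehat{M}$. The sets $F_j(E_j)$ are therefore disjoint. They lie in $K_{\kappa t}$, which has volume $\kappa^m\vol(K_t)$, so
\begin{equation}
\label{eq:volume}
\frac1N\sum_{j=1}^N\vol(E_j)\leq\vol(K_t).
\end{equation}

Let $\varphi$ be the density of $G$, and $c$ its value on the boundary of $K_t$. The function $\varphi-c$ is nonnegative exactly on $K_t$, so $\int_{E_j}(\varphi-c)\leq\int_{K_t}(\varphi-c)$. Averaging over $j$ and adding $c$ times~\eqref{eq:volume} gives $\Pr(\widehat{M}=M,\ |W|^2\leq\kappa t)\leq\Pr(|G|^2\leq t)$. Hence
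\begin{equation}
\label{eq:tails}
\Pr\left(|W|^2>\kappa t\right)\geq\Pr\left(|G|^2>t\right)-\epsilon_m.
\end{equation}

Take $t=2m\theta$ with $0<\theta<1$. The left side is at most $1/(\kappa\theta)$ by Markov's inequality, and the right side tends to $1$ by the law of large numbers. Letting $\theta\uparrow 1$ shows that $\liminf_m 1/\kappa\geq 1$, which is~\eqref{eq:product}. If $R=0$, then $N=1$ and $\epsilon_m=0$, and integrating~\eqref{eq:tails} over $t>0$ gives $2m/\kappa\geq 2m$.
\end{IEEEproof}

To use the lemma, we need three norms. For any code, the correlation $\rho_m=\langle S,U\rangle$ satisfies $|\rho_m|\leq\sigma\sqrt{P}$ by the Cauchy--Schwarz inequality. Since $\|U\|^2\leq P$ and $Z$ is independent of $(S,U)$, expanding squares gives
\begin{equation}
\label{eq:norms}
\|U+Z\|\leq\sqrt{1+P},\qquad
\|Y\|\leq v(\rho_m),\qquad
\|S-\gamma\widehat{X}\|\leq w_\gamma(\rho_m)+|\gamma|\,\|X-\widehat{X}\|.
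\end{equation}
The last bound also uses the triangle inequality on $S-\gamma\widehat{X}=\big((1-\gamma)S-\gamma U\big)+\gamma(X-\widehat{X})$.

\begin{IEEEproof}[Proof of Corollary~\ref{coro:wit}]
The claim about the range is the inequality $(P+\sigma^2)/2\geq\sigma\sqrt P$. We may assume $\|X-\widehat{X}\|<\infty$. The lemma with $f(Y)=\gamma\widehat{X}$, together with~\eqref{eq:norms}, gives
$w_\gamma(\rho_m)+|\gamma|\,\|X-\widehat{X}\|\geq\sigma/v(\rho_m)$ for all $\gamma$. Solve for $\|X-\widehat{X}\|$.
\end{IEEEproof}

\subsection*{The case of arbitrary rate}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take a reliable sequence with distortion $D$, and a subsequence along which $\rho_m$ converges to some $\rho\in[-\sigma\sqrt P,\sigma\sqrt P]$. Apply Lemma~\ref{lem:pack} to three pairs, using~\eqref{eq:norms} along this subsequence:
\begin{align}
(A,B)&=(S,\,U+Z): & \sigma 2^R&\leq\sigma\sqrt{1+P},\label{eq:one}\\
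(A,B)&=(S,\,Y): & \sigma 2^R&\leq\sigma\,v(\rho),\label{eq:two}\\
(A,B)&=(S-\gamma\widehat{X},\,Y): & \sigma 2^R&\leq\big(w_\gamma(\rho)+|\gamma|\sqrt{D}\,\big)\,v(\rho).\label{eq:three}
\end{align}
In the last line we assume $D<\infty$, since otherwise there is nothing to prove about $D$.

Inequality~\eqref{eq:one} says that $P\geq 2^{2R}-1$. Inequality~\eqref{eq:two} puts $\rho$ in the range~\eqref{eq:range}. Inequality~\eqref{eq:three} holds for all $\gamma$ with this same $\rho$, and solving it for $D$ gives~\eqref{eq:main}.
\end{IEEEproof}

The argument also covers randomized codes. Condition on the random seeds while keeping the unconditional normalizing constants in $W$, derive~\eqref{eq:tails} with the conditional error probability, and average.

\subsection{The bound at $MMSE=0$}

The principal application in~\cite{GWS} is the converse for perfect recovery. For completeness we derive it, with the same choice of $\gamma$ as there.

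\begin{corollary}
\label{coro:zero}
If $R>0$ and $MMSE(P,R)=0$, then
\begin{equation}
\label{eq:cap}
R\leq\sup_{-\sigma\sqrt{P}<\rho\leq 0}\ \frac12\log_2\left[\left(P-\frac{\rho^2}{\sigma^2}\right)\left(1+\frac{1}{\sigma^2+P+2\rho}\right)\right].
\end{equation}
\end{corollary}

\begin{IEEEproof}
Take reliable sequences whose distortions tend to zero, and let $\rho$ be a limit point of the correlations assigned to them above. By continuity, \eqref{eq:two} and~\eqref{eq:three} hold for this $\rho$ with $D=0$. By~\eqref{eq:two}, $q=\sigma^2+P+2\rho$ is positive. The quadratic $w_\gamma(\rho)^2=\sigma^2-2\gamma(\sigma^2+\rho)+\gamma^2q$ has minimum $(\sigma^2P-\rho^2)/q$, so~\eqref{eq:three} gives
\[
2^{2R}\leq\left(P-\frac{\rho^2}{\sigma^2}\right)\left(1+\frac1q\right).
\]
This forces $|\rho|<\sigma\sqrt{P}$. Replacing $\rho$ by $-|\rho|$ therefore keeps $q$ positive, and it does not decrease the right side.
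\end{IEEEproof}

The right side of~\eqref{eq:cap} is the perfect-recovery rate of the linear and dirty-paper coding strategy of~\cite{GWS,GWSj}. That achievability result is separate from Theorem~\ref{thm:main}, and we neither use nor reprove it.

\begin{thebibliography}{99}

\bibitem{GWS} P.~Grover, A.~B. Wagner, and A.~Sahai, ``Information embedding meets distributed control,'' arXiv:1003.0520, 2010.

\bibitem{SS} O.~Sumszyk and Y.~Steinberg, ``Information embedding with reversible stegotext,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, 2009.

\bibitem{Wit} H.~S. Witsenhausen, ``A counterexample in stochastic optimum control,'' \emph{SIAM J. Control}, vol.~6, no.~1, 1968.

\bibitem{GS} P.~Grover and A.~Sahai, ``Witsenhausen's counterexample as assisted interference suppression,'' \emph{Int. J. Systems, Control and Communications}, vol.~2, 2010.

\bibitem{GWSj} P.~Grover, A.~B. Wagner, and A.~Sahai, ``Information embedding and the triple role of control,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1306.5018.

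\bibitem{Costa} M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.

\bibitem{GPS} P.~Grover, S.~Y. Park, and A.~Sahai, ``The finite-dimensional Witsenhausen counterexample,'' arXiv:1003.0514, 2010.

\bibitem{CSW} Y.-K. Chia, R.~Soundararajan, and T.~Weissman, ``Estimation with a helper who knows the interference,'' arXiv:1203.4311, 2012.

\bibitem{CM} C.~Choudhuri and U.~Mitra, ``On Witsenhausen's counterexample: The asymptotic vector case,'' in \emph{Proc. IEEE Information Theory Workshop}, 2012.

\bibitem{SCCK} A.~Sutivong, M.~Chiang, T.~M. Cover, and Y.-H. Kim, ``Channel capacity and state estimation for state-dependent Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

\bibitem{Goblick} T.~J. Goblick, ``Theoretical limitations on the transmission of data from analog sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, no.~4, 1965.

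\bibitem{Shannon} C.~E. Shannon, ``Communication in the presence of noise,'' \emph{Proc. IRE}, vol.~37, no.~1, 1949.

\bibitem{KV1} V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' arXiv:1102.3944, 2011.

\bibitem{KV2} V.~Kostina and S.~Verd\'u, ``Lossy joint source-channel coding in the finite blocklength regime,'' arXiv:1209.1317, 2012.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd~ed. American Mathematical Society, 2001.

\bibitem{NICE} L.~Dinh, D.~Krueger, and Y.~Bengio, ``NICE: Non-linear independent components estimation,'' arXiv:1410.8516, 2014.

\end{thebibliography}

\end{document}
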